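\documentclass[11pt]{article}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\SSG}{\mathsf{SSG}}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\DeclareMathOperator{\poly}{poly}
\SetArgSty{textup}
\DontPrintSemicolon
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}

\title{A Look-ahead Newton Method and its Application to Branching Markov Decision Processes and Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
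\maketitle

\begin{abstract}
We give a look-ahead version of Newton's method for probabilistic polynomial equations with maxima and minima. These are the optimality equations of branching Markov decision processes (BMDPs) and branching simple stochastic games (BSSGs). Each iteration halves a Bregman divergence at the least fixed point, and thereby rules out an action permanently. Together with a new reduction from branching games to finite games, this determines the complexity of both models, up to polynomial-time Turing reductions.
{\em (i)} Comparing the optimal extinction probability of a BMDP with a rational number is equivalent to $\PosSLP$, as it is for branching processes without control.
{\em (ii)} Approximating the value of a BSSG, and deciding whether it equals one, are both equivalent to solving Condon's finite simple stochastic games ($\SSG$). These problems were known to lie in $\mathsf{FNP}$ and $\NP\cap\coNP$ respectively.
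{\em (iii)} Comparing the value of a BSSG with a rational number is complete for polynomial time with oracles for $\SSG$ and $\PosSLP$.
The previous upper bound for (i) and (iii) was $\NP^{\PosSLP}\cap\coNP^{\PosSLP}$.
\end{abstract}

\section{Introduction}

The control of multi-type branching processes is a classical topic in stochastic optimization \cite{Pli76}. When the objective is the probability of extinction, the optimality equations take the form
\begin{equation}\label{eq:system}
x_i=P_i(x)\qquad \forall i\in[n]\,,
\end{equation}
where every right-hand side is one of
\[
p_{i0}+\sum_{j=1}^n p_{ij}x_j\,,\qquad x_jx_k\,,\qquad \max\{x_j,x_k\}\,,\qquad \min\{x_j,x_k\}\,.
\]
The coefficients are nonnegative rationals with $\sum_{j=0}^np_{ij}\le1$. We call \eqref{eq:system} a \emph{min-max probabilistic polynomial system}, or just a \emph{system}. Higher degrees and longer maxima or minima can be brought to this form by adding variables \cite{ESY20}. The map $P$ is monotone on $[0,1]^n$, and so it has a least fixed point $q$.

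Variables correspond to types of individuals. An individual of linear type $i$ dies with probability $p_{i0}$, changes to type $j$ with probability $p_{ij}$, and otherwise lives forever. An individual of product type splits in two. At the remaining types, one of two players chooses the next type; the maximizer wants the population to die out, and the minimizer wants it to survive. The value of this \emph{branching simple stochastic game (BSSG)}, started from one individual of type $i$, is $q_i$ \cite{EY15}. If only one player has choices, we have a \emph{branching Markov decision process (BMDP)}. The same equations describe termination in 1-exit recursive games and decision processes. Without products, they describe Condon's finite \emph{simple stochastic games} \cite{Con92}; we write $\SSG$ for the problem of solving these.

Since $q$ is irrational in general, three computational problems are studied. The \emph{qualitative problem} asks whether $q_i=1$. The \emph{approximation problem} asks for $q$ within $2^{-k}$, with $k$ given in unary. The \emph{threshold problem} asks for the exact comparison of $q_i$ with a given rational number.

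All three are understood when there are no players. The first two can be solved in polynomial time \cite{EY09,ESY17}. The third is equivalent to $\PosSLP$ \cite{EY09,ESY17}, the problem of deciding whether a straight-line program over $\{+,-,\times\}$ with input $1$ computes a positive integer. This problem captures polynomial time with unit-cost rational arithmetic \cite{ABKM09}. Two questions arise once players are added. Does control make the exact problem harder than $\PosSLP$? And does branching make a stochastic game harder than $\SSG$? We show that the answer to both is no.

\subsection{Our contributions}

Our starting point is the accelerated Newton--Dinkelbach method of Dadush, Koh, Natura and V\'egh \cite{DKNV23} for univariate concave functions. After each Newton step, their method tries a more aggressive guess, and keeps it if it passes a test. Their analysis shows that the Bregman divergence between the iterate and the optimum decays geometrically. For two variables per inequality systems, this divergence is a reduced cost at the optimum. Its decay therefore eliminates arcs, which bounds the number of iterations independently of the scale of the data.

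We develop a method of this kind for \eqref{eq:system}. A Newton step solves a finite discounted game whose coefficients have polynomially many bits. The look-ahead guesses that the currently attractive actions are the optimal ones, and solves the resulting equations to the final precision. The Bregman divergence of an action is its reduced cost at $q$. We show that the largest divergence among the guessed actions is halved in every iteration, until it falls below the required precision. From a sufficiently good starting point, $n+1$ iterations then give $q$ within $2^{-2^k}$, for any $k$ (Theorem~\ref{thm:lookahead}).

This leads to the following results. All reductions are polynomial-time Turing reductions.
\begin{itemize}
\item For \emph{BMDPs}, we compute $q$ within $2^{-2^k}$ using a number of arithmetic operations that is polynomial in the input length and in $k$. Consequently, the threshold problem is equivalent to $\PosSLP$, and exactly optimal strategies can be found with a $\PosSLP$ oracle (Theorem~\ref{thm:bmdp}).
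\item For \emph{BSSGs}, the qualitative problem and the approximation problem are equivalent to $\SSG$ (Theorem~\ref{thm:bssg}). Hence, every algorithm for finite simple stochastic games extends to these problems with polynomial overhead. This part also supplies the starting point of the look-ahead method.
\item The \emph{threshold problem for BSSGs} can be solved in polynomial time with oracles for $\SSG$ and $\PosSLP$, and so can the problem of finding optimal strategies (Theorem~\ref{thm:bssg}). Both oracles reduce to the threshold problem, so this classification is exact.
\end{itemize}
For games, our results are equivalences; we do not give a new algorithm for $\SSG$ itself.

\subsection{Branching decision processes and games}

Etessami and Yannakakis \cite{EY15} proved that both players have optimal strategies that fix one action per type. They solved the qualitative problem for BMDPs in polynomial time. For BSSGs, they placed it in $\NP\cap\coNP$ and reduced $\SSG$ to it. To our knowledge, no reduction in the opposite direction was known. For the threshold problem they gave a $\mathsf{PSPACE}$ bound. Guessing strategies and evaluating them by \cite{ESY17} improves this to $\NP^{\PosSLP}\cap\coNP^{\PosSLP}$. Meiburg \cite[Section 5.7]{Mei26} recently recorded bounds of this form for branching systems, and derived membership in the second level of the counting hierarchy. We are not aware of a better upper bound, even for BMDPs.

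\paragraph{Newton's method with maxima and minima}
Esparza, Gawlitza, Kiefer and Seidl \cite{EGKS08} extended Newton's method to monotone systems with maxima and minima. Etessami, Stewart and Yannakakis \cite{ESY20} obtained a polynomial-time approximation algorithm for BMDPs from a generalized Newton method that solves a linear program in each step. They also placed the approximation problem for BSSGs in $\mathsf{FNP}$.

These algorithms do not settle the threshold problem. The equations $x_1=1/2$ and $x_{i+1}=x_i^2$ already produce the value $2^{-2^{n-1}}$, so exponentially many bits may be needed to tell two actions apart. At that precision, the linearized problems have coefficients of exponential length. Our method jumps over all scales at which no action changes status, and only solves finite games of polynomial length.

\paragraph{Action elimination}
Variable fixing goes back to Tardos \cite{Tar85}. Ye \cite{Ye05,Ye11} used it for finite discounted Markov decision processes, and Hansen, Miltersen and Zwick \cite{HMZ13} for finite discounted games. Our elimination argument belongs to this family. Branching systems have no discount factor. In its place, we use a weight vector obtained by perturbing $\1-q$, which serves a similar purpose in \cite{ESY17}.

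\paragraph{From branching games to finite games}
The linearization of a branching game is not a finite stochastic game, because the expected number of children can exceed one. In logarithmic coordinates, such equations describe a stochastic game with infinitely many actions; this viewpoint was developed for entropy games by Akian, Gaubert, Grand-Cl\'ement and Guillaud \cite{AGGG19}. We show that a finite game of polynomial size simulates them with exponentially small error. The main gadget is a monotone version of the folding constructions of Ben-Tal and Nemirovski \cite{BN01} and Yarotsky \cite{Yar17}.

\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes notation and states the known results that we use. The look-ahead method is analyzed in Section~\ref{sec:newton}. Section~\ref{sec:bmdp} applies it to BMDPs, and Section~\ref{sec:bssg} treats games. Two routine proofs are deferred to the appendix.

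\section{Preliminaries}\label{sec:prelim}

We write $\norm{\cdot}$ for the maximum norm and the induced matrix norm, $\1$ for the all-ones vector, and $x\circ y$ for the element-wise product. Inequalities between vectors, as well as $\max$, $\min$, $\exp$ and $\ln$ of vectors, are taken coordinatewise. Each occurrence of $\poly$ stands for a fixed polynomial, which the algorithms may use. We let $L\ge n$ be a bound on the encoding length of $P$ such that every nonzero coefficient is at least $2^{-L}$.

\paragraph{Strategies}
A variable is a \emph{linear}, \emph{product}, \emph{max} or \emph{min} variable according to its equation. In the last three cases, $j$ and $k$ are its \emph{children}. Max and min variables are \emph{control variables}. An \emph{action} is a pair $(i,j)$ of a control variable and one of its children; it is \emph{tight} if $q_i=q_j$.

A strategy $\sigma$ selects a child $\sigma(i)$ for every max variable, and a strategy $\tau$ does so for every min variable. The system $P^\sigma$ is obtained by replacing each maximum with $x_{\sigma(i)}$, and its least fixed point is $q^\sigma$. We define $P^\tau$, $q^\tau$, and $P^\pi$, $q^\pi$ for a pair $\pi=(\sigma,\tau)$, in the same way. Note that $P^\sigma(x)\le P(x)\le P^\tau(x)$ for all $x\in\R^n$. We call $\sigma$ \emph{optimal} if $q^\sigma=q$, and similarly for $\tau$.

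\begin{theorem}[\cite{EY15}]\label{thm:determinacy}
Every system has optimal strategies $\sigma^*$ and $\tau^*$.
\end{theorem}

We fix such a pair. All of its actions are tight, and $q^{(\sigma^*,\tau^*)}=q$.

\paragraph{Clean systems}
Say that a set $S$ \emph{supports} the variable $i$ in the following cases:
\begin{itemize}
\item $i$ is linear, and $p_{i0}>0$ or $p_{ij}>0$ for some $j\in S$;
\item $i$ is a product or min variable, and both children lie in $S$;
\item $i$ is a max variable, and some child lies in $S$.
\end{itemize}
Since $q$ is the limit of the iterates $P^t(0)$, the set $\{i:q_i>0\}$ is found by starting from $S=\emptyset$ and adding supported variables for as long as possible. A strategy $\sigma$ is \emph{proper} if $q^\sigma_i>0$ for all $i$. Equivalently, the variables of $P^\sigma$ can be ordered so that each is supported by the earlier ones.

A system is \emph{clean} if $0<q_i<1$ for all $i$. If we know which variables have value $0$ or $1$, we can substitute these values and obtain a clean system. This does not change the remaining values, and it creates no new control variables and no smaller nonzero coefficients.

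\begin{theorem}[\cite{ESY17}]\label{thm:gap}
If $P$ is clean, has no control variables, and has encoding length $|P|$, then $1-q_i\ge2^{-4|P|}$ for all $i$.
\end{theorem}

Throughout, $r:=\1-q$ is the vector of survival probabilities. Applying Theorem~\ref{thm:gap} to the cleaned version of $P^{(\sigma^*,\tau^*)}$, we obtain a power of two $g=2^{-\poly(L)}$ such that
\begin{equation}\label{eq:gap}
r_i=0\quad\text{or}\quad r_i\ge g\qquad\forall i\in[n]\,.
\end{equation}

\paragraph{Finite games}
We take $\SSG$ to be the problem of computing $q$ exactly for a system without product variables. This is polynomial-time equivalent to Condon's decision problem \cite{Con92,AM09}. A \emph{discounted game} is a map $\Psi:\R^N\to\R^N$ in which every coordinate is a maximum or a minimum of explicitly listed rational affine functions $b+a^\top z$. We require that $a\ge0$ and $a^\top\1\le1-\gamma$ for each of them, where $\gamma>0$. Such a map is a monotone contraction, and has a unique fixed point $\hat z$.

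\begin{lemma}\label{lem:discounted}
Let $\Psi$ be a discounted game. If $z\le\Psi(z)$ then $z\le\hat z$, and if $z\ge\Psi(z)$ then $z\ge\hat z$. The point $\hat z$ can be computed in polynomial time with one call to $\SSG$. No oracle is needed if $\Psi$ uses only maxima or only minima.
\end{lemma}

\paragraph{Exact arithmetic}
An \emph{arithmetic operation} is one of $+,-,\times,/$, or a comparison, on rational numbers of any length. Polynomially many such operations can be simulated in polynomial time with a $\PosSLP$ oracle, by storing numerators and denominators as straight-line programs \cite{ABKM09}. The simulation also works in the presence of another oracle whose queries and answers are strings of polynomial length. The next lemma says how much precision is required for exact answers.

\begin{lemma}\label{lem:separation}
If $q_i\ne q_j$, then $|q_i-q_j|\ge2^{-2^{\poly(L)}}$.
\end{lemma}

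\section{A Look-ahead Newton Method}\label{sec:newton}

Let $P$ be a clean system, so that $r\ge g\1$. We use the constants
\[
\omega:=\frac{g^2\,2^{-n(L+1)}}{8}\,,\qquad K:=\frac2\omega\,,\qquad \xi:=\frac1{288K^2}\,.
\]
Each lies between $2^{-\poly(L)}$ and $2^{\poly(L)}$. For a strategy pair $\pi$, let $J^\pi(x)$ be the Jacobian of the polynomial map $P^\pi$. For all $x,e\in\R^n$, we have
\begin{equation}\label{eq:taylor}
P^\pi(x+e)=P^\pi(x)+J^\pi(x)e+Q(e)\,,\qquad\norm{Q(e)}\le\norm e^2\,.
\end{equation}
Here $Q(e)_i=e_je_k$ for a product variable with children $j,k$, and $Q(e)_i=0$ otherwise. Moreover, $J^\pi(q)\ge0$, $\norm{J^\pi(q)}\le2$, and $\norm{J^\pi(x)-J^\pi(q)}\le2\norm{x-q}$.

Our potential measures how far a strategy is from being tight.

\begin{definition}
The \emph{divergence} of an action $(i,j)$ is $|q_i-q_j|$. For a strategy or a strategy pair $\pi$, let $\Delta(\pi)$ be the largest divergence of its actions, or $0$ if it has none. A strategy $\sigma$ is \emph{admissible} if it is proper and $\Delta(\sigma)\le\omega$.
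\end{definition}

To explain the name, suppose that the child $j$ attains the maximum or minimum $P_i(x)$. Then the $j$-th unit vector is a subgradient or supergradient of $P_i$ at $x$. The associated Bregman divergence between $q$ and $x$ is
\[
|P_i(q)-P_i(x)-(q_j-x_j)|=|q_i-q_j|\,.
\]
Observe that $\Delta(\pi)=\norm{P^\pi(q)-q}$ for a pair $\pi$, and that $\sigma^*$ is admissible.

The first lemma shows that an admissible strategy gives a well-conditioned linear system, whatever the minimizer does.

\begin{lemma}\label{lem:weights}
For every admissible $\sigma$, there is a vector $w$ with $0\le w\le2\cdot\1$ such that for every $\tau$, the matrix $J:=J^{(\sigma,\tau)}(q)$ satisfies
\[
Jw\le w-\omega\1\,.
\]
Consequently, $(I-J)^{-1}$ exists, is nonnegative, and has norm at most $K$.
\end{lemma}

\begin{proof}
Order the variables of $P^\sigma$ so that each is supported by the earlier ones, and let $t_i\in[n]$ be the position of $i$. Let $\beta:=2^{-L-1}$, and define
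\[
v_i:=1-\beta^{t_i}\,,\qquad w:=r+\frac{g^2}4v\,.
\]

First, let $i$ be a product variable with children $j,k$. Then
\[
(Jr)_i=q_kr_j+q_jr_k=r_i-r_jr_k\le r_i-g^2\,,
\]
and $(Jv)_i\le2$. Hence, $(Jw)_i\le r_i-g^2/2\le w_i-\omega$.

Next, let $i$ be any other variable. We claim that $(Jv)_i\le1-2\beta^{t_i}$. If $i$ is a control variable, then the selected child is earlier than $i$, so $(Jv)_i\le1-\beta^{t_i-1}$. If $i$ is linear with $p_{i0}>0$, then $(Jv)_i\le1-p_{i0}\le1-2\beta$. If $i$ is linear with $p_{ij}>0$ for an earlier $j$, then $(Jv)_i\le1-p_{ij}\beta^{t_i-1}$. The claim follows in each case, and gives $(Jv)_i\le v_i-\beta^n$.

We also have $(Jr)_i\le r_i+\omega$. For a linear variable, $(Jr)_i=\sum_{j\ge0}p_{ij}-q_i\le r_i$. For a min variable, both children satisfy $r_j\le r_i$. For a max variable, the bound follows from $\Delta(\sigma)\le\omega$. Therefore,
\[
(Jw)_i\le w_i+\omega-\frac{g^2\beta^n}4=w_i-\omega\,.
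\]
Finally, iterating the inequality $\omega\1+Jw\le w$ yields $\sum_{t\ge0}J^t\1\le w/\omega\le K\1$.
\end{proof}

A small residual $P(x)-x$ does not by itself imply that $x$ is close to $q$, since $P$ may have other fixed points nearby. It does so in combination with an admissible strategy. This will be our test for the look-ahead guess.

\begin{lemma}\label{lem:certificate}
Let $\sigma$ be admissible, and let $\norm{x-q}\le1/(2K)$. Then
\[
\norm{x-q}\le2K\max\big\{\norm{P(x)-x},\ \norm{P^\sigma(x)-x}\big\}\,.
\]
\end{lemma}

\begin{proof}
Let $e:=x-q$, and let $\rho$ denote the maximum on the right-hand side.

For $\pi=(\sigma,\tau^*)$, we have $P^\pi(q)\le q$ and $P^\pi(x)\ge P^\sigma(x)\ge x-\rho\1$. By \eqref{eq:taylor}, this gives $(I-J^\pi(q))e\le(\rho+\norm e^2)\1$. Lemma~\ref{lem:weights} then implies $e\le K(\rho+\norm e^2)\1$.

For the other direction, let $\tau$ select at every min variable a child that attains the minimum at $x$, and let $\pi=(\sigma^*,\tau)$. Then $P^\pi(q)\ge q$ and $P^\pi(x)=P^{\sigma^*}(x)\le P(x)\le x+\rho\1$. The same argument gives $e\ge-K(\rho+\norm e^2)\1$.

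Thus, $\norm e\le K\rho+K\norm e^2\le K\rho+\norm e/2$.
\end{proof}

\subsection{The Newton step}

The Newton step linearizes the products at the current point, and keeps the maxima and minima. We rescale the resulting equations by the current error bound and by the current survival probabilities. After discounting and rounding, they form a discounted game of polynomial length, however small the error already is. The parameters are
\[
\theta:=\frac\xi4\,,\qquad\gamma:=\frac{\theta\omega}8\,,\qquad\eta:=\frac{g^2\gamma\theta}{4n}\,,\qquad\delta_0:=\frac{g^2\gamma\theta}{36}\,,
\]
all of which are at least $2^{-\poly(L)}$.

\begin{lemma}\label{lem:step}
Given $x$ and $0<\delta\le\delta_0$ with $\norm{x-q}\le\delta$, we can compute $x'$ with $\norm{x'-q}\le\xi\delta$. This takes $\poly(L)$ arithmetic operations, and the solution of one discounted game of length $\poly(L)$. The game uses maxima only if $P$ does, and minima only if $P$ does.
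\end{lemma}

\begin{proof}
Let $\bar x:=\max\{x-\delta\1,0\}$, $D:=2\delta$ and $s:=\1-\bar x$. Then $0\le q-\bar x\le D\1$ and $g\1\le r\le s\le\1$. Our goal is to estimate the vector
\[
y^*:=(q-\bar x)/D\in[0,1]^n\,.
\]
We first define a piecewise affine map $\Phi$. For a linear or product variable $i$, let $\Phi_i$ consist of the single piece
\[
y\mapsto\frac{P_i(\bar x)-\bar x_i}D+\nabla P_i(\bar x)^\top y\,.
\]
For a control variable $i$, let $\Phi_i$ be the maximum or the minimum, as in $P_i$, of the pieces
\[
y\mapsto\frac{\bar x_j-\bar x_i}D+y_j
\]
over the children $j$ with $|\bar x_j-\bar x_i|\le D$. Every tight action gives such a piece. Let $w$ be the vector from Lemma~\ref{lem:weights} for $\sigma^*$. The map $\Phi$ has three properties.
\begin{enumerate}
\item[(a)] $\norm{\Phi(y^*)-y^*}\le D$. Indeed, $\Phi_i(y^*)=y^*_i$ except at product variables, where the difference is $Dy^*_jy^*_k$ in absolute value.
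\item[(b)] Every piece $b+a^\top y$ of $\Phi_i$ satisfies $|b|\le2$, $a\ge0$, $a^\top\1\le2$ and $a^\top s\le s_i+2D$. This is immediate for control variables. For the others, $q_i-2D\le P_i(\bar x)\le q_i$ gives the bound on $b$. Moreover, $a\le\nabla P_i(q)$ and $\nabla P_i(q)^\top r\le r_i$, as computed in the proof of Lemma~\ref{lem:weights}. Since $r\le s\le r+D\1$, the bound on $a^\top s$ follows.
\item[(c)] $\Phi(y^*-\theta w)\ge\Phi(y^*)-\theta(w-\omega\1)$. At a max variable, the piece of $\sigma^*(i)$ attains $\Phi_i(y^*)$, and it satisfies $a^\top w\le w_i-\omega$. At every other variable, all pieces satisfy this inequality.
\end{enumerate}

Now replace each piece $b+a^\top y$ of $\Phi_i$ by $\hat b+\hat a^\top z$, where $\hat b$ and $\hat a_j$ are the numbers
\[
\frac{(1-\gamma)\,b}{s_i+2D}\qquad\text{and}\qquad\frac{(1-\gamma)\,a_js_j}{s_i+2D}\,,
\]
rounded down to multiples of $\eta$. These numbers have absolute value at most $2/g$, so each can be rounded by binary search with $\poly(L)$ operations. By (b), the resulting map $\Psi$ is a discounted game with $\hat a^\top\1\le1-\gamma$ for every piece. It has length $\poly(L)$. Let $\hat z$ be its fixed point. We return $x':=\bar x+D\,(s\circ\hat z)$.

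Consider any $z$ such that $y:=s\circ z$ has norm at most $1$. Then $\norm z\le1/g$, and every piece of $\Phi$ has absolute value at most $4$ at $y$. Replacing $s_i+2D$ by $s_i$ and undoing the rounding, we obtain
\begin{equation}\label{eq:rounding}
\norm{s\circ\Psi(z)-(1-\gamma)\Phi(y)}\le t:=\frac{8D}g+\frac{2n\eta}g\,.
\end{equation}
By the choice of $\delta_0$ and $\eta$, we have $D+t\le g\gamma\theta$.

To bound $\hat z$ from above, let $s\circ z^*=y^*$. Using \eqref{eq:rounding}, (a) and $y^*\ge0$, we get $s\circ\Psi(z^*)\le y^*+(D+t)\1$. Hence, $\Psi(z^*)\le z^*+\gamma\theta\1$, and so $\Psi(z^*+\theta\1)\le z^*+\theta\1$. Lemma~\ref{lem:discounted} gives $s\circ\hat z\le y^*+\theta\1$.

To bound $\hat z$ from below, let $s\circ z'=y^*-\theta w$; this vector has norm at most $1$. By \eqref{eq:rounding}, (c) and (a),
\[
s\circ\Psi(z')\ \ge\ \Phi(y^*-\theta w)-(4\gamma+t)\1\ \ge\ y^*-\theta w+(\theta\omega-4\gamma-D-t)\1\ \ge\ s\circ z'\,.
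\]
The last inequality holds because $D+t\le\gamma$ and $\theta\omega=8\gamma$. Lemma~\ref{lem:discounted} gives $s\circ\hat z\ge y^*-2\theta\1$.

We conclude that $\norm{x'-q}=D\norm{s\circ\hat z-y^*}\le2\theta D=\xi\delta$.
\end{proof}

\subsection{Look-ahead and action elimination}

Repeating the Newton step gains only polynomially many bits at a time. Algorithm~\ref{alg:lookahead} accelerates it as follows. It maintains a point $x$ and an error bound $\delta$. After each Newton step, it selects a strategy pair $\pi$ whose actions could be tight, given this error bound. It then solves $z=P^\pi(z)$ to the final precision by the classical Newton iteration. The guess $z$ is accepted if Lemma~\ref{lem:certificate} certifies a smaller error bound for it.

\begin{algorithm}[htb!]
\caption{\sc Look-aheadMinMax}\label{alg:lookahead}
\Input{A clean system $P$, a point $x$ with $\norm{x-q}\le\delta_0$, and an integer $k\ge1$.}
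\Output{A point $x$ with $\norm{x-q}\le2^{-2^k}$.}
\BlankLine
$\delta\gets\delta_0$,\quad $\eps\gets2^{-2^k}/(36K^2)$\;
\For{$t=1$ \KwTo $n+1$}{
 $x\gets$ the point $x'$ from Lemma~\ref{lem:step},\quad $\delta\gets\xi\delta$ \tcc*[r]{Newton step}
 Choose $\pi=(\sigma,\tau)$ with $\sigma$ proper, using only actions $(i,j)$ with $|x_i-x_j|\le2\delta$\;\label{line:choose}
 $z\gets x$\;
 \While(\tcc*[f]{Look-ahead guess}){$\norm{P^\pi(z)-z}>\eps$}{
  $z\gets z+(I-J^\pi(z))^{-1}(P^\pi(z)-z)$\;
 }
 $\delta'\gets2K(\norm{P(z)-z}+\eps)$\;
 \If{$\delta'<\delta$}{$x\gets z$,\quad $\delta\gets\delta'$\;}
}
\Return $x$\;
\end{algorithm}

The next lemma shows that the error bound drops to the scale of $\Delta(\pi)$ in one iteration, no matter how far below $\delta$ this scale lies.

\begin{lemma}\label{lem:guess}
Suppose that $\norm{x-q}\le\delta\le\xi$ holds on Line~\ref{line:choose}. Then $\pi$ can be found with $\poly(L)$ operations, and $\Delta(\pi)\le4\delta$. The while loop is well-defined and ends after $O(\log\log(1/\eps))$ steps. At that point,
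\[
\norm{z-q}\le\delta'\le18K^2(\Delta(\pi)+\eps)\,.
\]
\end{lemma}

\begin{proof}
Call an action \emph{allowed} if $|x_i-x_j|\le2\delta$. All tight actions are allowed, and every allowed action has divergence at most $4\delta$. We let $\tau$ be any selection of allowed actions. To find $\sigma$, we add supported variables one at a time, using only allowed actions at max variables. Since $\sigma^*$ is proper and tight, this process reaches every variable. The actions that it uses form a proper strategy $\sigma$. As $4\delta\le4\xi\le\omega$, this strategy is admissible.

Let $f(z):=P^\pi(z)-z$ and $J:=J^\pi(q)$. By \eqref{eq:taylor},
\begin{equation}\label{eq:residual}
f(z)=f(q)-(I-J)(z-q)+Q(z-q)\,,\qquad\norm{f(q)}=\Delta(\pi)\,.
\end{equation}
In particular, $\norm{f(x)}\le4\delta+3\delta+\delta^2\le8\delta$.

If $\norm{z-q}\le1/(4K)$, then $\norm{J^\pi(z)-J}\le1/(2K)$. By Lemma~\ref{lem:weights}, the matrix $I-J^\pi(z)$ is then invertible, and its inverse has norm at most $2K$. Let $z_0=x,z_1,\dots$ be the iterates of the while loop, and let $\varphi_\ell:=4K^2\norm{f(z_\ell)}$. As long as $\norm{z_\ell-q}\le1/(4K)$, we have $f(z_{\ell+1})=Q(z_{\ell+1}-z_\ell)$, and therefore
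\[
\norm{z_{\ell+1}-z_\ell}\le\frac{\varphi_\ell}{2K}\,,\qquad\varphi_{\ell+1}\le\varphi_\ell^2\,.
\]
Initially, $\varphi_0\le32K^2\delta\le1/9$. By induction, $\varphi_\ell\le9^{-2^\ell}$, and all iterates stay within $\delta+1/(16K)\le1/(4K)$ of $q$. This proves the claim about the while loop.

Now let $z$ be the last iterate. The system $P^\sigma$ agrees with $P^\pi$ at max variables, and with $P$ at all others. Hence, $\norm{P^\sigma(z)-z}\le\norm{P(z)-z}+\eps$, and Lemma~\ref{lem:certificate} gives $\norm{z-q}\le\delta'$.

For the upper bound on $\delta'$, note that \eqref{eq:residual} implies
\[
\norm{z-q}\le K\big(\Delta(\pi)+\eps+\norm{z-q}^2\big)\,.
\]
So, $\norm{z-q}\le2K(\Delta(\pi)+\eps)$. Since $\norm{P(z)-q}\le3\norm{z-q}$, we have $\norm{P(z)-z}\le4\norm{z-q}$. Thus, $\delta'\le2K\big(8K(\Delta(\pi)+\eps)+\eps\big)\le18K^2(\Delta(\pi)+\eps)$.
\end{proof}

By Lemmas~\ref{lem:step} and~\ref{lem:guess}, the invariant $\norm{x-q}\le\delta\le\delta_0$ holds at the end of every iteration, and $\delta$ is positive and decreasing. Let $\Delta_t$ be the value of $\Delta(\pi)$ in iteration $t$. Whether or not the guess is accepted, iteration $t$ ends with
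\begin{equation}\label{eq:radius}
\delta\le18K^2(\Delta_t+\eps)\,.
\end{equation}

\begin{lemma}\label{lem:decay}
If $t\le n$ and $\Delta_t>\eps$, then $\Delta_{t+1}<\frac12\Delta_t$.
\end{lemma}

\begin{proof}
The Newton step of iteration $t+1$ multiplies the bound \eqref{eq:radius} by $\xi$. By Lemma~\ref{lem:guess},
\[
\Delta_{t+1}\le4\xi\cdot18K^2(\Delta_t+\eps)=\frac{\Delta_t+\eps}4<\frac{\Delta_t}2\,.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lookahead}
Algorithm~\ref{alg:lookahead} returns a point $x$ with $\norm{x-q}\le2^{-2^k}$. It performs $\poly(L,k)$ arithmetic operations, and solves $n+1$ discounted games of length $\poly(L)$. These games use maxima only if $P$ does, and minima only if $P$ does.
\end{theorem}

\begin{proof}
Every control variable has a tight action, so at most $n$ actions have positive divergence. Suppose that $\Delta_t>\eps$ in all $n+1$ iterations. By Lemma~\ref{lem:decay}, the numbers $\Delta_1,\dots,\Delta_{n+1}$ are then positive and distinct. Each is the divergence of an action, which is a contradiction.

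Hence, $\Delta_t\le\eps$ for some $t$. By \eqref{eq:radius}, we have $\delta\le36K^2\eps=2^{-2^k}$ from that iteration on. The number $\eps$ is computed by repeated squaring, and $\log\log(1/\eps)=O(k+\log L)$. Each step of the while loop takes $O(n^3)$ operations. The remaining claims follow from Lemma~\ref{lem:step}.
\end{proof}

\section{Branching Markov Decision Processes}\label{sec:bmdp}

In this section, $P$ has no max variables or no min variables. The starting point for Algorithm~\ref{alg:lookahead} is provided by the following known results.

\begin{theorem}[\cite{EY15,ESY20}]\label{thm:known-bmdp}
For a BMDP, the set $\{i:q_i=1\}$ can be computed in time $\poly(L)$. A rational vector within $2^{-k}$ of $q$ can be computed in time $\poly(L,k)$.
\end{theorem}

\begin{theorem}\label{thm:bmdp}
For a BMDP, a vector within $2^{-2^k}$ of $q$ can be computed with $\poly(L,k)$ arithmetic operations. The threshold problem is equivalent to $\PosSLP$ under polynomial-time Turing reductions. An optimal strategy can be computed in polynomial time with a $\PosSLP$ oracle.
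\end{theorem}

\begin{proof}
Using Theorem~\ref{thm:known-bmdp}, we clean the system and compute $q$ within $\delta_0=2^{-\poly(L)}$. Then we run Algorithm~\ref{alg:lookahead}. Its discounted games use only maxima or only minima, so they are solved in polynomial time by Lemma~\ref{lem:discounted}. Theorem~\ref{thm:lookahead} gives the first statement.

Next, we compare two coordinates $q_i$ and $q_j$ exactly. Choose $k=\poly(L)$ such that $2^{-2^k}$ is less than a quarter of the bound in Lemma~\ref{lem:separation}, and compute $x$ within $2^{-2^k}$ of $q$. Then $q_i=q_j$ if and only if $|x_i-x_j|\le2\cdot2^{-2^k}$. Otherwise, $q_i-q_j$ has the same sign as $x_i-x_j$. The whole computation can be simulated in polynomial time with a $\PosSLP$ oracle. A rational threshold in $[0,1]$ is handled by adding a variable with this constant value. Conversely, $\PosSLP$ reduces to the threshold problem even for systems without control variables \cite{EY09}.

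To find an optimal strategy, we fix the player's control variables one at a time, keeping the least fixed point equal to $q$. By Theorem~\ref{thm:determinacy} applied to the current system, and by monotonicity, one of the two actions at the next variable preserves the least fixed point. We test an action by comparing coordinates in the disjoint union of the two systems. This takes $O(n^2)$ exact comparisons in total.
\end{proof}

\section{Branching Simple Stochastic Games}\label{sec:bssg}

For games, the only missing ingredient is an analogue of Theorem~\ref{thm:known-bmdp}. We prove one with an $\SSG$ oracle. It is convenient to work with survival probabilities. Define $R(z):=\1-P(\1-z)$. According to whether $i$ is a linear, product, max or min variable, $R_i(z)$ equals
\[
\Big(1-\sum_{j\ge0}p_{ij}\Big)+\sum_{j\ge1}p_{ij}z_j\,,\qquad z_j+z_k-z_jz_k\,,\qquad\min\{z_j,z_k\}\,,\qquad\max\{z_j,z_k\}\,.
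\]
The vector $r$ is the greatest fixed point of $R$ in $[0,1]^n$. By Tarski's theorem, every $z\in[0,1]^n$ with $z\le R(z)$ satisfies $z\le r$. The same holds for the map $R^{\sigma^*}$ obtained from $P^{\sigma^*}$, because $\sigma^*$ is optimal.

We first reduce a class of piecewise linear equations to $\SSG$. We then use such equations to find the variables of value one, and to carry out Newton steps on the others.

\subsection{Capped piecewise linear equations}

A \emph{monotone circuit} has input gates, rational constant gates, and gates that compute the maximum, the minimum, or a nonnegative rational linear combination of earlier gates. The coefficients of a linear combination may sum to more than one. The \emph{length} of a circuit is its encoding length.

\begin{lemma}\label{lem:exp}
Given positive integers $A$ and $\ell$, one can construct in time $\poly(A,\ell)$ a monotone circuit $E$ such that $|E(a)-\exp(a)|\le2^{-\ell}$ for all $a\in[-A,A]$.
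\end{lemma}

\begin{proof}
We begin with squaring. For $|a-b|\le D$, define
\[
F_D(a,b):=\frac{a+b}2+\frac{(a-b)^2}{4D}\,,\qquad a':=\max\{a,b\}-\frac{3D}{16}\,,\qquad b':=\frac{a+b}2+\frac D{16}\,.
\]
Writing $d:=|a-b|$, we have $a'-b'=d/2-D/4$, and so $|a'-b'|\le D/4$. Moreover,
\[
F_{D/4}(a',b')=\Big(\frac{a+b}2+\frac d4-\frac D{16}\Big)+\Big(\frac{d^2}{4D}-\frac d4+\frac D{16}\Big)=F_D(a,b)\,.
\]
For $x\in[0,1]$, we have $x^2=F_1(2x-1,0)+1/4$. Start from $(a,b,D)=(2x-1,0,1)$, and apply the map $(a,b,D)\mapsto(a',b',D/4)$ a total of $m$ times. Let $S(x):=\max\{0,(a+b)/2+1/4\}$ for the final pair. This is a monotone circuit with $O(m)$ gates. It maps $[0,1]$ to itself, and $0\le x^2-S(x)\le4^{-m}$.

Let $N:=2^m\ge2A$. Since squaring is $2$-Lipschitz on $[0,1]$, the $m$-fold composition of $S$ is within $2^m4^{-m}=1/N$ of $x^N$. We apply it to $x=1-y/N$, where $y:=A-a\in[0,N]$. This $x$ is an increasing affine function of $a$. The classical inequality
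\[
0\le\exp(-y)-(1-y/N)^N\le y^2\exp(-y)/N\le1/N
\]
shows that the result is within $2/N$ of $\exp(a-A)$. It remains to multiply by a positive rational approximation of $\exp(A)$. A suitable $m=O(A+\ell)$ gives the required accuracy.
\end{proof}

\begin{lemma}\label{lem:capped}
Let $H:\R^n_+\to\R^n_+$ be computed by a monotone circuit whose constants are nonnegative. For a rational $\eps\in(0,1)$, let
\[
T(z):=\min\{\1,\ \eps\1+H(z)\}\,.
\]
Then $T$ has a unique fixed point $\hat z$, and $\hat z\in[\eps,1]^n$. For $z\ge0$, the inequality $z\le T(z)$ implies $z\le\hat z$, and $z\ge T(z)$ implies $z\ge\hat z$. Given $k$ in unary, $\hat z$ can be computed within $2^{-k}$ in polynomial time with one call to $\SSG$.
\end{lemma}

\begin{proof}
The map $T$ is monotone and takes values in $[\eps,1]^n$, so it has a fixed point. Write $T=\eps\1+\min\{(1-\eps)\1,H\}$. The second summand is computed by a monotone circuit with nonnegative constants. Multiplying the input of such a circuit by $\lambda\ge1$ multiplies each gate by at most $\lambda$. Hence,
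\begin{equation}\label{eq:subhom}
T(\lambda z)\le\lambda T(z)-(\lambda-1)\eps\1\qquad\forall\lambda\ge1,\ z\ge0\,.
\end{equation}
Suppose that $z\le T(z)$ and $z'\ge T(z')$, and let $\lambda:=\max_iz_i/z'_i$. If $\lambda>1$, then $z\le T(\lambda z')\le\lambda z'-(\lambda-1)\eps\1$, contradicting the choice of $\lambda$. So, $z\le z'$. This proves uniqueness and both comparison statements.

It suffices to compute $\hat u:=\ln\hat z$ within $\alpha:=2^{-k-2}$. We set $u_0:=0$ throughout, and fix an integer $A=O(1+\log(1/\eps))$ with $A\ge\ln(1/\eps)+2$. Let $u^\pm:=\hat u\pm\alpha\1$. For both of these points, $|u_j-u_i|\le A$ for all $0\le i,j\le n$. From \eqref{eq:subhom} and $\hat z\le\1$, we obtain
\begin{equation}\label{eq:signs}
\frac{T_i(\exp u^+)}{\exp u^+_i}-1\le-\frac{\alpha\eps}2\,,\qquad\frac{T_i(\exp u^-)}{\exp u^-_i}-1\ge\alpha\eps\,.
\end{equation}

Next, we express these ratios by monotone circuits in the differences $u_j-u_i$. Replace every constant $c$ in the circuit for $T$ by $cz_0$, where $z_0$ is a new input. The resulting monotone circuit $\bar T$ is positively homogeneous, and $\bar T(1,z)=T(z)$. Therefore,
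\[
\frac{T_i(\exp u)}{\exp u_i}=\bar T_i\big(\exp(u_0-u_i),\dots,\exp(u_n-u_i)\big)\,.
\]
With $E$ from Lemma~\ref{lem:exp}, define
\[
C_i(a_0,\dots,a_n):=\bar T_i\big(E(a_0),\dots,E(a_n)\big)-1\,.
\]
The Lipschitz constant of $\bar T$ is at most exponential in its length. So, a polynomially large $\ell$ makes the error caused by $E$ at most $\alpha\eps/4$. By \eqref{eq:signs}, on the inputs $a_j=u_j-u_i$ we have
\begin{equation}\label{eq:signs2}
C_i\le-\alpha\eps/4\ \text{ for }u=u^+,\qquad C_i\ge\alpha\eps/4\ \text{ for }u=u^-.
\end{equation}

We now turn the circuits into a game. By inserting copy gates, arrange each $C_i$ in layers $0,\dots,d$. The inputs form layer $0$, the output lies in layer $d$, and every gate reads only the preceding layer. Let $\Lambda\ge1$ be an integer that bounds the sum of the coefficients of every linear gate. The game has the variables $u_1,\dots,u_n$. In addition, it has a variable $X_c$ for every gate $c$ of every $C_i$. If $c$ is in layer $t$, this variable is meant to equal $u_i+\Lambda^{-t}c$. The equations are
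\begin{align*}
X_c&=u_j&&\text{if $c$ is the input $a_j$,}\\
X_c&=u_i+\Lambda^{-t}\kappa&&\text{if $c$ is the constant $\kappa$,}\\
X_c&=\sum_l\frac{\kappa_l}\Lambda X_{c_l}+\Big(1-\sum_l\frac{\kappa_l}\Lambda\Big)u_i&&\text{if }c=\sum_l\kappa_lc_l,\\
X_c&=\max_l\Big\{\frac1\Lambda X_{c_l}+\Big(1-\frac1\Lambda\Big)u_i\Big\}&&\text{if }c=\max_lc_l,
\end{align*}
and similarly for minima. Finally, we add the equation $u_i=X_c$ for the output gate $c$ of $C_i$. For a given $u$, the gate equations force the intended values, by induction on the layer. The right-hand side of the equation for $u_i$ then equals $u_i+\Lambda^{-d}C_i$.

In every affine function above, the coefficients are nonnegative and sum to at most one. Multiplying all right-hand sides by $1-\gamma'$ therefore gives a discounted game $\Psi$, for any $\gamma'\in(0,1)$. Let $M$ bound the absolute intended values of all variables for $\norm u\le A$; we can take $M$ with polynomially many bits. Each layer is nonexpansive, and discounting changes its output by at most $\gamma'M$ more. So, for a given $u$ with $\norm u\le A$, the right-hand side for $u_i$ changes by at most $(d+2)\gamma'M$. Choose $\gamma'$, with polynomially many bits, such that this is at most $\Lambda^{-d}\alpha\eps/4$.

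Extend $u^+$ and $u^-$ by the gate values that the discounted equations assign to them. By \eqref{eq:signs2}, the first point is at least its image under $\Psi$, and the second is at most its image. By Lemma~\ref{lem:discounted}, the $u$-coordinates of the fixed point of $\Psi$ lie between $u^-$ and $u^+$. One call to $\SSG$ computes them.
\end{proof}

\subsection{The variables of value one}

Near zero, the function $z_j+z_k-z_jz_k$ is almost linear. However, the quadratic term matters when the expected population size neither grows nor shrinks exponentially. We imitate it by a small discount, which the minimizer can avoid by following only one child. Let $H$ agree with $R$, except that at product variables
\begin{equation}\label{eq:H}
H_i(z):=\max\Big\{z_j,\ z_k,\ \Big(1-\frac g2\Big)(z_j+z_k)\Big\}\,.
\end{equation}

\begin{example}
The first two options in \eqref{eq:H} are necessary. The system $x_1=\max\{x_2,x_4\}$, $x_2=x_1x_3$, $x_3=1$, $x_4=1/2$ has $q_1=1/2$. With the third option alone, the maximizer could benefit from the discount by choosing $x_2$ forever. In the fixed point of Lemma~\ref{lem:capped}, the first coordinate would then tend to $0$ with $\eps$, although $r_1=1/2$.
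\end{example}

\begin{lemma}\label{lem:qualitative}
The set $W:=\{i:q_i=1\}$ can be computed in polynomial time with one call to $\SSG$.
\end{lemma}

\begin{proof}
Let $\hat z$ be the fixed point of $T=\min\{\1,\eps\1+H\}$, for an $\eps$ to be chosen below.

We first show that $\hat z\ge r$. By Lemma~\ref{lem:capped}, it suffices to check that $r_i\le H_i(r)$ at product variables. If $r_jr_k=0$, then $r_i=\max\{r_j,r_k\}$. Otherwise, \eqref{eq:gap} gives $r_jr_k\ge\frac g2(r_j+r_k)$, and so $r_i\le(1-\frac g2)(r_j+r_k)$. In particular, $\hat z_i\ge g$ for all $i\notin W$.

Next, we bound $\hat z$ on $W$. Let $i\in W$, so that $R^{\sigma^*}_i(r)=0$. If $i$ is linear, then $R_i$ has no constant term and depends only on variables in $W$. If $i$ is a product or min variable, both children are in $W$. If $i$ is a max variable, then $\sigma^*(i)\in W$. Hence, fixing $\sigma^*$ in $H$ and restricting to $W$ gives a map
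\[
y\mapsto\max_{B\in\mathcal B}By\qquad\text{on }\R^W_+\,,
\]
where $\mathcal B$ is a finite set of nonnegative matrices. Each row of a matrix in $\mathcal B$ is chosen independently from at most three options.

We claim that every $B\in\mathcal B$ has spectral radius less than one. Otherwise, the Perron--Frobenius theorem gives a nonzero $y\ge0$ with $By\ge y$. Scale it so that $\norm y\le g/2$, and extend it by zeros outside $W$. At a product variable, $y_j+y_k-y_jy_k$ is at least each of the three options in \eqref{eq:H}. It follows that $y\le R^{\sigma^*}(y)$, and so $y\le r$. This is a contradiction, because $r$ vanishes on $W$.

Choose $B\in\mathcal B$ such that $v:=(I-B)^{-1}\1$ has the largest sum of entries. Then
\[
\1+B'v\le v\qquad\forall B'\in\mathcal B\,.
\]
Indeed, if some row of $B'$ violated this, we could substitute that row into $B$. The new matrix would belong to $\mathcal B$, and would give a vector that is at least $v$ and larger in that coordinate. By Cramer's rule, $\norm v\le C$ for a known number $C=2^{\poly(L)}$.

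Set $\eps:=g/(4C)$. Let $z$ be equal to $\eps v$ on $W$, and to $1$ elsewhere. Fixing $\sigma^*$ can only increase $H$, so $T(z)\le z$. By Lemma~\ref{lem:capped}, $\hat z_i\le g/4$ for all $i\in W$. Computing $\hat z$ within $g/4$ therefore identifies $W$.
\end{proof}

\subsection{Approximate and exact values}

On a clean system, we use Newton's method from above on $z=R(z)$. The argument that halves the error adapts \cite[Lemma 5.4]{EKL10}, with the vector $r$ in the role that it has in \cite{ESY17,ESY20}.

\begin{lemma}\label{lem:approx}
For every system, a rational vector within $2^{-k}$ of $q$ can be computed in time $\poly(L,k)$ with an $\SSG$ oracle.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:qualitative}, we may assume that $P$ is clean. For $r\le y\le\1$, let $R^y$ agree with $R$, except that at product variables it is the linearization at $y$:
\[
R^y_i(z):=y_jy_k+(1-y_k)z_j+(1-y_j)z_k=R_i(z)+(y_j-z_j)(y_k-z_k)\,.
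\]
All coefficients and constants of $R^y$ are nonnegative, so Lemma~\ref{lem:capped} applies to the map $T=\min\{\1,\eps\1+R^y\}$. Let $\hat z$ be its fixed point. Since $R^y(r)\ge r$, we have $\hat z\ge r$. We claim that for every $\lambda\ge0$,
\begin{equation}\label{eq:halving}
y\le(1+\lambda)r\quad\Longrightarrow\quad\hat z\le\Big(1+\frac\lambda2\Big)r+K\eps\1\,.
\end{equation}

Let $\tilde R\ge R^y$ be the map obtained from $R^y$ by fixing $\sigma^*$, and let $\mu:=1+\lambda/2$. We first check that $\tilde R(\mu r)\le\mu r$. At every variable other than a product, $\tilde R_i(\mu r)\le\mu\tilde R_i(r)=\mu r_i$. At a product variable, we use $0\le y-r\le\frac\lambda{1+\lambda}y$ to obtain
\begin{align*}
\tilde R_i(\mu r)&=\mu\big(r_i+(y_j-r_j)(y_k-r_k)\big)-\frac\lambda2y_jy_k\\
&\le\mu r_i+\frac\lambda2\Big(\frac{\lambda(2+\lambda)}{(1+\lambda)^2}-1\Big)y_jy_k\ \le\ \mu r_i\,.
\end{align*}
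Let $w$ be the vector from Lemma~\ref{lem:weights} for $\sigma^*$. Since $\1-y\le q$, every affine piece of $\tilde R_i$ has a gradient that is at most row $i$ of $J^{(\sigma^*,\tau)}(q)$ for some $\tau$. Hence, the point $z:=\mu r+(\eps/\omega)w$ satisfies
\[
\eps\1+\tilde R(z)\le\eps\1+\mu r+\frac\eps\omega(w-\omega\1)=z\,.
\]
Thus, $T(z)\le z$, and \eqref{eq:halving} follows from Lemma~\ref{lem:capped}.

Let $\eps$ be the largest power of two that is at most $2^{-k-2}g/(K+1)$. We start from $y=\1$, for which $\lambda=1/g$ is valid. In each round, we use Lemma~\ref{lem:capped} to find $y'$ with $\hat z\le y'\le\min\{\1,\hat z+\eps\1\}$, whose entries are multiples of $\eps/4$. Then we replace $y$ by $y'$. By \eqref{eq:halving} and $r\ge g\1$, this replaces $\lambda$ by $\lambda/2+(K+1)\eps/g$. After $k+1+\log_2(1/g)$ rounds, we have $\lambda\le2^{-k}$. We return $\1-y$.
\end{proof}

Combining this with the look-ahead method gives our result for games.

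\begin{theorem}\label{thm:bssg}
The following hold for BSSGs, under polynomial-time Turing reductions.
\begin{enumerate}
\item The qualitative problem and the approximation problem are each equivalent to $\SSG$.
\item The threshold problem is complete for polynomial time with oracles for $\SSG$ and $\PosSLP$. Optimal strategies for both players can be computed in polynomial time with these two oracles.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds in the first statement are Lemmas~\ref{lem:qualitative} and~\ref{lem:approx}. The reduction from $\SSG$ to the qualitative problem is given in \cite{EY15}. The problem $\SSG$ also reduces to the approximation problem and to the threshold problem, because the values of a finite game are rationals of polynomial length.

For the second statement, we clean the system by Lemma~\ref{lem:qualitative}, and compute $q$ within $\delta_0$ by Lemma~\ref{lem:approx}. By Theorem~\ref{thm:lookahead} and Lemma~\ref{lem:discounted}, we then obtain $q$ within $2^{-2^k}$ using $\poly(L,k)$ arithmetic operations and $n+1$ further calls to $\SSG$. All oracle queries and answers have polynomial length. Exact comparisons and optimal strategies now follow as in the proof of Theorem~\ref{thm:bmdp}, treating each player separately. Finally, both $\SSG$ and $\PosSLP$ reduce to the threshold problem, the latter by \cite{EY09}.
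\end{proof}

\appendix

\section{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:discounted}]
The iterates of $\Psi$ converge to $\hat z$ from every starting point $z$. They increase if $z\le\Psi(z)$, and decrease if $z\ge\Psi(z)$. This proves the comparison statements.

We may take $\gamma$ to be the smallest value of $1-a^\top\1$ over all pieces. Choose a rational $M>0$ with $|b|\le\gamma M$ for every piece, and substitute $z=M(2x-\1)$. In the new coordinates, the piece $b+a^\top z$ becomes
\[
\frac12\Big(\frac bM+1-a^\top\1\Big)+a^\top x\,.
\]
Its constant term lies in $[0,1-a^\top\1]$. After adding variables for the pieces and for binary maxima and minima, we obtain a system without product variables. It has a unique fixed point, which is therefore the least one, and is returned by $\SSG$.

If $\Psi$ uses only maxima, then $\hat z$ is the unique optimum of the linear program $\min\{\1^\top z:z\ge\Psi(z)\}$. If it uses only minima, then $\hat z$ is the unique optimum of $\max\{\1^\top z:z\le\Psi(z)\}$.
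\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:separation}]
The number $q_i-q_j$ is the unique real $t$ that satisfies
\[
\exists x\in[0,1]^n\ \forall y\in[0,1]^n:\quad x=P(x)\ \wedge\ t=x_i-x_j\ \wedge\ \big(y=P(y)\Rightarrow x\le y\big)\,.
\]
Maxima and minima can be expressed by Boolean combinations of linear conditions. So, this formula has two blocks of $n$ quantified variables. It involves polynomials of degree at most two, with integer coefficients of $\poly(L)$ bits.

We use the following form of quantifier elimination \cite[Theorem 14.16]{BPR06}. A formula with one free variable, two blocks of $n$ quantified variables, degrees at most two, and integer coefficients of at most $\ell$ bits is equivalent to a quantifier-free formula whose polynomials have degree $2^{O(n^2)}$ and integer coefficients of $\ell\,2^{O(n^2)}$ bits. Our formula defines a single point, which must be a root of one of the nonzero polynomials obtained in this way. A nonzero root of an integer polynomial with coefficients of absolute value at most $C$ has absolute value at least $1/(1+C)$. The lemma follows.
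\end{proof}

\end{document}
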